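# A short proof of well-posedness for the Lévy-driven Lagrangian Navier–Stokes system

Claude

*Autonomous unpublished manuscript*

**Abstract.** X. Zhang proved that the stochastic Lagrangian formulation of the fractal Navier–Stokes equations is locally well posed in $W^{1,p}(\mathbb R^d)$ for $p>2d/\alpha$, where $\alpha\in(1,2)$ is the order of the noise. We give a short, self-contained proof that covers the larger range $p>d$. It rests on the contraction principle and one Itô identity. It needs no Zvonkin transformation, Krylov estimate, Khasminskii lemma, maximal function, or theory of smooth solutions. Global existence for large viscosity on the torus, and in the plane, follows in a few lines.

## 1. Introduction

### Setting

Fix $d\ge2$, $1<\alpha<2$, $d<p<\infty$ and a viscosity $\nu\ge1$. Let $(L_t)_{t\le0}$ be a Lévy process in $\mathbb R^d$ with Lévy measure $m$ and
$$
\mathbb E\,e^{i\xi\cdot(L_s-L_t)}=e^{-(s-t)\psi(\xi)},\qquad 
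\psi(\xi)=\int\big(1-e^{i\xi\cdot y}+i\xi\cdot y\,1_{|y|\le1}\big)\,m(dy).
$$
As in [13], the only assumption is
$$
\operatorname{Re}\psi(\xi)\asymp|\xi|^\alpha\quad\text{as }|\xi|\to\infty. \tag{H}
$$
Put $\ell_{t,s}=\nu^{1/\alpha}(L_s-L_t)$. This process has generator
$$
\mathcal Lf(x)=\int\big[f(x+\nu^{1/\alpha}y)-f(x)-1_{|y|\le1}\,\nu^{1/\alpha}y\cdot\nabla f(x)\big]\,m(dy)
$$
and semigroup $S_\tau f(x)=\mathbb Ef(x+\ell_{-\tau,0})$.

We write $(\nabla u)_{ij}=\partial_ju^i$, $\nabla^\top u$ for its transpose, and $\mathbf P$ for the Leray projection. Let $\|f\|_{1,p}=\|f\|_p+\|\nabla f\|_p$. For $T<0$, let $\mathcal W_T=C([T,0];W^{1,p})$, with norm $\|h\|_T=\sup_t\|h_t\|_{1,p}$.

The stochastic Lagrangian system is
$$
X_{t,s}(x)=x+\int_t^su_r(X_{t,r}(x))\,dr+\ell_{t,s},\qquad T\le t\le s\le0, \tag{1}
$$
$$
u_t=\mathbf P\,\mathbb E\big[\nabla^\top X_{t,0}\;u_0(X_{t,0})\big]. \tag{2}
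$$
A *solution* consists of a divergence-free $u\in\mathcal W_T$ and, for each $(t,x)$, an adapted solution of (1), such that (2) holds. Any filtration with respect to which $s\mapsto\ell_{t,s}$ is a Lévy process is allowed.

In (2), $\nabla X$ is the weak derivative of a version of $X$ that is jointly measurable in $(\omega,x)$. We impose no bounds on it. Proposition 7 shows that it always exists and that (2) always makes sense.

### Results

**Theorem 1.** *Let $u_0\in W^{1,p}(\mathbb R^d;\mathbb R^d)$ be divergence free. There is $T<0$, depending only on $\|u_0\|_{1,p},d,p,\psi$ and not on $\nu\ge1$, such that (1)–(2) has a unique solution $(u,X)$ on $[T,0]$. It satisfies*
$$
\sup_{t\in[T,0]}\|u_t\|_{1,p}\le2\|u_0\|_{1,p}.
$$
*Moreover, $u$ is a weak solution of the backward fractal Navier–Stokes equations: for every divergence-free $\phi\in C_c^\infty(\mathbb R^d;\mathbb R^d)$,*
$$
\langle u_t,\phi\rangle=\langle u_0,\phi\rangle+\int_t^0\big[\langle u_s,\mathcal L^*\phi\rangle+\langle u_s\cdot\nabla u_s,\phi\rangle\big]\,ds. \tag{3}
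$$

We deduce this from the following equivalence.

**Theorem 2.** *Let $T<0$ be arbitrary, let $u\in\mathcal W_T$ be divergence free, and let $X$ solve (1). Then (2) holds on $[T,0]$ if and only if*
$$
u_t=S_{|t|}u_0+\int_t^0S_{s-t}\mathbf P(u_s\cdot\nabla u_s)\,ds,\qquad T\le t\le0. \tag{4}
$$

**Corollary 3.** *Let $u_0\in W^{1,p}$ be divergence free. The system has a unique solution on $(-\infty,0]$ in each of the following cases.*

*(i) The domain is $\mathbb T^d$, $u_0$ has mean zero, and $\nu\ge C(1+\|u_0\|_{1,p})^\alpha$, where $C=C(d,p,\psi)$. Then $u_t$ has mean zero and $\|u_t\|_{1,p}\le4\cdot2^{-|t|}\|u_0\|_{1,p}$.*

*(ii) The domain is $\mathbb R^2$ and $\nu\ge1$ is arbitrary.*

### Previous work and what is new

The representation (2) originates with Constantin and Iyer [3], for Brownian noise and smooth solutions. Zhang proved Theorem 1 for $p>2d/\alpha$, with a constant $3C_0\ge3$ in place of $2$ [13, Theorem 3.6]. He proved global existence on the torus for large $\nu$ in the same range [13, Theorem 5.1]. He also records, with the proof omitted, a separate result for $W^{k+2,p}$ data without (H) [13, Theorem 2.4]. We neither use nor reprove that result.

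We know of no other proof of Zhang's $W^{1,p}$ theorem. The closest later argument is that of Olivera [8], who shows for Brownian noise that local mild $H^s$ solutions satisfy the representation. That gives one direction of the equivalence. It relies on the smooth representation and on the flow theorem for Hölder drifts of [5]. The corresponding flow theorems for jump noise [2, 10] rest on Zvonkin's transformation and need a Hölder exponent above $1-\alpha/2$. Through Morrey's embedding, this is again the condition $p>2d/\alpha$.

The contribution here is the proof, together with the range $p>d$ and the equivalence in Theorem 2. Zhang iterates the map $u\mapsto X\mapsto u$, so he needs quantitative control of how (2) depends on a rough drift. We study the flow of one fixed drift, and weak convergence of its approximate Jacobians is enough.

| Ingredient in [13] | Replacement here |
|---|---|
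| Krylov's estimate, imported from [14], followed by Khasminskii's lemma | One supersolution (Lemma 6) |
| Strong well-posedness of (1), imported from [14], and maximal inequalities | One Gronwall estimate, (10) |
| Strong convergence of Jacobians, a formula for $\nabla u$, and a stability estimate for (2) | Weak compactness and the contraction principle for (4) |
| Smooth existence and representation theorems, used to obtain (3) | Not needed |
| Gradient estimates for the process with drift, used for large $\nu$ | Not needed |

Several ideas are borrowed. The fixed point for (4) is the method of Fujita and Kato [6]. The field $w$ below is the Kuzmin–Oseledets magnetization variable [9], which also underlies [3, 13]. Lemma 4 follows Schilling, Sztonyk and Wang [11]. Estimating along convex combinations of two solutions is a known device in pathwise uniqueness proofs; see [4, 12]. Handling all bounded drifts at once through the Bellman term $K|\nabla h|$ goes back to Krylov; for Lévy noise see [7, 14]. Our modification is the additional term $\|h\|_\infty g$ in Lemma 6. It passes through mollification unchanged and gives exponential moments directly.

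### Standard facts

Besides Itô's formula [1, Theorem 4.4.7] and elementary functional analysis, we use two textbook facts. Throughout, $f^\varepsilon=\rho_\varepsilon*f$ denotes mollification in space by a smooth, compactly supported probability density.

* **Morrey's inequality.** Each $f\in W^{1,p}$ is continuous, with $\|f\|_\infty\le C\|f\|_{1,p}$ and $\|f^\varepsilon-f\|_\infty\le C\varepsilon^{1-d/p}\|f\|_{1,p}$.
* **The Leray projection.** For $1<q<\infty$, $\mathbf P$ is a bounded, symmetric, translation-invariant projection of $L^q$ onto the divergence-free fields. The field $f-\mathbf Pf$ is curl free, and $\mathbf P\nabla\pi=0$ for $\pi\in W^{1,q}$.

## 2. Mild solutions

The operators $S_\tau$ form a strongly continuous contraction semigroup on $L^p$ and on $W^{1,p}$. They commute with $\mathbf P$ and with mollification. Assumption (H) enters only through the next lemma.

**Lemma 4.** *For $0<\tau\le1$ we have $\|\nabla S_\tau f\|_p\le C(\nu\tau)^{-1/\alpha}\|f\|_p$, with $C=C(d,\psi)$.*

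*Proof.* The variable $\tau^{-1/\alpha}(L_0-L_{-\tau})$ has characteristic exponent $\tau\psi(\tau^{-1/\alpha}\xi)$. By (H) and the continuity of $\psi$, its Lévy measure $\mu$ satisfies
$$
c|\xi|^\alpha-C\le\int(1-\cos\xi\cdot y)\,\mu(dy)\le C(1+|\xi|^\alpha),
$$
uniformly in $\tau\le1$. Integrating the upper bound against the standard Gaussian in $\xi$ gives $\int(1-e^{-|y|^2/2})\,\mu(dy)\le C$. Hence $\int(1\wedge|y|^2)\,\mu(dy)\le C$.

Write the variable, in law, as an independent sum $U+V$, where $U$ has exponent
$$
\Psi(\xi)=\int_{|y|\le1}(1-e^{i\xi\cdot y}+i\xi\cdot y)\,\mu(dy).
$$
The bounds above give $\operatorname{Re}\Psi(\xi)\ge c|\xi|^\alpha-C$ and $|\nabla^j\Psi(\xi)|\le C_j(1+|\xi|)$ for $j\ge1$. So $e^{-\Psi}$ is bounded in the Schwartz space uniformly in $\tau$, and $U$ has a density $q$ with $\|\nabla q\|_1\le C$. With $\sigma=(\nu\tau)^{1/\alpha}$,
$$
S_\tau f(x)=\mathbb E\int f(x+\sigma y+\sigma V)\,q(y)\,dy.
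$$
Therefore $\|\nabla S_\tau f\|_p\le\sigma^{-1}\|\nabla q\|_1\|f\|_p$. ∎

By the semigroup property, for all $\tau>0$ and uniformly in $\nu\ge1$,
$$
\|S_\tau f\|_{1,p}\le k(\tau)\|f\|_p,\qquad k(\tau)=C(\tau\wedge1)^{-1/\alpha}. \tag{5}
$$
The kernel $k$ is integrable at $0$ because $\alpha>1$.

For scalar or vector fields $h\in\mathcal W_T$ and $f\in C([T,0];L^p)$, we write
$$
Dh=f\qquad\text{to mean}\qquad h_t=S_{|t|}h_0+\int_t^0S_{s-t}f_s\,ds\quad(T\le t\le0).
$$
Thus (4) reads $Du=\mathbf P(u\cdot\nabla u)$. The integral equals $\int_0^{|t|}S_\tau f_{t+\tau}\,d\tau$, so it always belongs to $\mathcal W_T$, by (5) and dominated convergence.

**Lemma 5.** *Let $G:[T,0]\times W^{1,p}\to L^p$ be continuous, with $\|G_t(h)-G_t(h')\|_p\le\Lambda\|h-h'\|_{1,p}$. For each $h_0\in W^{1,p}$, the equation $Dh=G(h)$ has exactly one solution in $\mathcal W_T$.*

*Proof.* Give $\mathcal W_T$ the equivalent norm $\sup_te^{\lambda t}\|h_t\|_{1,p}$. By (5), the map $h\mapsto S_{|t|}h_0+\int_t^0S_{s-t}G_s(h_s)\,ds$ has Lipschitz constant at most $\Lambda\int_0^\infty e^{-\lambda\tau}k(\tau)\,d\tau$. This is less than $1$ for large $\lambda$. ∎

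## 3. An Itô identity and exponential moments

Suppose $Dh=f$. Then $h^\varepsilon,f^\varepsilon\in C([T,0];C_b^j)$ for every $j$. Differentiating the mollified integral equation gives, in the classical sense,
$$
\partial_th^\varepsilon+\mathcal Lh^\varepsilon+f^\varepsilon=0. \tag{6}
$$

Call $Z$ a *$K$-process from $(t,x)$* if
$$
Z_s=x+\int_t^sb_r\,dr+\ell_{t,s},\qquad t\le s\le0,
$$
where $b$ is progressively measurable and $|b|\le K$. A convex combination of two $K$-processes from $(t,x)$ is again one, because they share the same noise.

Let $A$ be a bounded progressively measurable process, scalar if $h$ is scalar and matrix valued if $h$ is a vector field. Let $J_s=I+\int_t^sA_rJ_r\,dr$. Itô's formula for $J_s^\top h_s^\varepsilon(Z_s)$, together with (6), gives
$$
\mathbb E\big[J_0^\top h_0^\varepsilon(Z_0)\big]
=h_t^\varepsilon(x)+\mathbb E\int_t^0J_s^\top\big(b_s\cdot\nabla h_s^\varepsilon+A_s^\top h_s^\varepsilon-f_s^\varepsilon\big)(Z_s)\,ds. \tag{7}
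$$
Here $J$ is bounded, continuous and of finite variation. The compensated jump integral has mean zero because its integrand is bounded by $C(1\wedge|y|)$.

**Lemma 6.** *Let $K\ge0$ and $0\le g\in C([T,0];L^p)$. There is $C<\infty$ such that, for all $\varepsilon>0$, all $(t,x)$ and all $K$-processes $Z$ from $(t,x)$,*
$$
\mathbb E\exp\int_t^0g_s^\varepsilon(Z_s)\,ds\le C.
$$

*Proof.* By Lemma 5 and Morrey's inequality, there is a scalar $h\in\mathcal W_T$ with $h_0=0$ and
$$
Dh=f,\qquad f_s=K|\nabla h_s|+(1+\|h_s\|_\infty)\,g_s.
$$
Since $|\nabla h_s^\varepsilon|\le|\nabla h_s|^\varepsilon$ and $h_s^\varepsilon\le\|h_s\|_\infty$, we have pointwise
$$
b_s\cdot\nabla h_s^\varepsilon+g_s^\varepsilon h_s^\varepsilon-f_s^\varepsilon\le-g_s^\varepsilon.
$$
Apply (7) with $A_s=g_s^\varepsilon(Z_s)$, so that $J_s=\exp\int_t^sA_r\,dr$. The left side vanishes, and we get
$$
0\le h_t^\varepsilon(x)-\mathbb E\int_t^0J_sA_s\,ds=h_t^\varepsilon(x)+1-\mathbb EJ_0.
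$$
Hence $\mathbb EJ_0\le1+\sup_s\|h_s\|_\infty$, and $h$ does not depend on $\varepsilon,t,x$ or $Z$. ∎

## 4. The flow of a fixed drift

Define
$$
B(u,w)=u\cdot\nabla w+(\nabla^\top u)\,w,\qquad\text{that is,}\qquad B(u,w)^i=\sum_j\big(u^j\partial_jw^i+w^j\partial_iu^j\big).
$$
By Morrey's inequality, $B$ is a bounded bilinear map $W^{1,p}\times W^{1,p}\to L^p$. So for each $u\in\mathcal W_T$, Lemma 5 gives a unique $w\in\mathcal W_T$ with
$$
Dw=B(u,w),\qquad w_0=u_0. \tag{8}
$$

**Proposition 7.** *Let $T<0$ and let $u\in\mathcal W_T$ be divergence free.*

*(a) For each $(t,x)$, equation (1) has a pathwise unique solution. It is adapted to the noise and can be chosen jointly measurable in $(\omega,x)$.*

*(b) For $t\le s$ and $1<\gamma<\infty$, almost surely $X_{t,s}\in W^{1,\gamma}_{\rm loc}$. Moreover, $\mathbb E|\nabla X_{t,s}(x)|^\gamma\le C_\gamma$ for almost every $x$.*

*(c) The solution of (8) is $w_t=\mathbb E[\nabla^\top X_{t,0}\,u_0(X_{t,0})]$.*

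*Proof.* Let $K=\sup|u|$, and let $\varepsilon\to0$ along the sequence $2^{-n}$. Constants may depend on $u,T,\nu,\gamma$, but not on $\varepsilon,t,s,x$. We apply Lemma 6 with $g=\gamma|\nabla u|$, $\gamma\ge1$, noting that $\gamma|\nabla u^\varepsilon|\le g^\varepsilon$.

Let $X^\varepsilon$ solve (1) with drift $u^\varepsilon$. For each sample path, $X^\varepsilon_{t,s}-\ell_{t,s}$ solves an ordinary differential equation with vector field $u_s^\varepsilon(\cdot+\ell_{t,s})$. This field is divergence free and has bounded spatial derivatives of all orders. So $X^\varepsilon_{t,s}$ is a volume-preserving diffeomorphism, and $\nabla X^\varepsilon_{t,s}(x)$ is the process $J_s$ associated with $A_s=\nabla u_s^\varepsilon(X^\varepsilon_{t,s}(x))$. Since $X^\varepsilon_{t,\cdot}(x)$ is a $K$-process, Gronwall's inequality and Lemma 6 give
$$
\mathbb E|\nabla X^\varepsilon_{t,s}(x)|^\gamma
\le d^{\gamma/2}\,\mathbb E\exp\int_t^0\gamma|\nabla u_r^\varepsilon|(X^\varepsilon_{t,r}(x))\,dr\le C_\gamma. \tag{9}
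$$

**(a)** Fix $(t,x)$ and omit it from the notation. Let $Y$ be any adapted solution of (1) with a continuous drift $v$ in place of $u$, where $|v|\le K$. Put $Z^\theta=\theta X^\varepsilon+(1-\theta)Y$ for $0\le\theta\le1$. Then
$$
|u_r^\varepsilon(X_r^\varepsilon)-v_r(Y_r)|
\le|X_r^\varepsilon-Y_r|\int_0^1|\nabla u_r^\varepsilon|(Z_r^\theta)\,d\theta+\sup|u^\varepsilon-v|.
$$
The noise cancels in $X^\varepsilon-Y$, so Gronwall's inequality gives
$$
\sup_s|X_s^\varepsilon-Y_s|\le|T|\,\sup|u^\varepsilon-v|\;\exp\int_0^1\!\!\int_t^0|\nabla u_r^\varepsilon|(Z_r^\theta)\,dr\,d\theta.
$$
Each $Z^\theta$ is a $K$-process. By Jensen's inequality in $\theta$ and Lemma 6,
$$
\mathbb E\sup_s|X_s^\varepsilon-Y_s|^\gamma\le C_\gamma\sup|u^\varepsilon-v|^\gamma. \tag{10}
$$

First take $\gamma=1$, $v=u^{\varepsilon/2}$ and $Y=X^{\varepsilon/2}$. The right side of (10) is $O(\varepsilon^{1-d/p})$, which is summable along our sequence. Hence $X^\varepsilon$ converges almost surely, uniformly in $s$. The limit $X$ is adapted to the noise. It is jointly measurable in $(\omega,x)$ if we set it to $0$ where convergence fails. It solves (1) because $u$ is continuous and $u^\varepsilon\to u$ uniformly.

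Next take $v=u$. Then (10) shows that every solution of (1) is the limit of $X^\varepsilon$, which proves uniqueness.

**(b)** Let $O$ be a ball. By (9) and the boundedness of the drift, the fields $X^\varepsilon_{t,s}-\ell_{t,s}$ are bounded in the reflexive space $L^\gamma(\Omega;W^{1,\gamma}(O))$. By (10), they converge to $X_{t,s}-\ell_{t,s}$ in $L^\gamma(\Omega\times O)$. So the limit belongs to the former space, and
$$
\nabla X^\varepsilon_{t,s}\rightharpoonup\nabla X_{t,s}\quad\text{weakly in }L^\gamma(\Omega\times O). \tag{11}
$$
Lower semicontinuity gives $\int_O\mathbb E|\nabla X_{t,s}|^\gamma\,dx\le C_\gamma|O|$ for every ball $O$. This proves (b).

**(c)** Apply (7) with $h=w$, $Z=X^\varepsilon$ and $J=\nabla X^\varepsilon$. As functions of $x$,
$$
\mathbb E\big[\nabla^\top X^\varepsilon_{t,0}\,u_0^\varepsilon(X^\varepsilon_{t,0})\big]
=w_t^\varepsilon+\int_t^0\mathbb E\big[\nabla^\top X^\varepsilon_{t,s}\,R_s^\varepsilon(X^\varepsilon_{t,s})\big]\,ds, \tag{12}
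$$
where $R^\varepsilon=B(u^\varepsilon,w^\varepsilon)-B(u,w)^\varepsilon$. Since $B$ is a bounded bilinear map, $\|R_s^\varepsilon\|_p$ is uniformly bounded and tends to $0$ for each $s$. Hölder's inequality, (9) with $\gamma=p/(p-1)$, and volume preservation give
$$
\big\|\mathbb E[\nabla^\top X^\varepsilon_{t,s}\,R_s^\varepsilon(X^\varepsilon_{t,s})]\big\|_p^p
\le C\,\mathbb E\int|R_s^\varepsilon(X^\varepsilon_{t,s}(x))|^p\,dx=C\|R_s^\varepsilon\|_p^p.
$$
So the right side of (12) tends to $w_t$ in $L^p$.

On the left side, $u_0^\varepsilon(X^\varepsilon_{t,0})\to u_0(X_{t,0})$ strongly in $L^2(\Omega\times O)$, by bounded convergence. Together with (11) for $\gamma=2$, this shows that the left side tends to $\mathbb E[\nabla^\top X_{t,0}\,u_0(X_{t,0})]$ in distributions. The two limits agree, which proves (c). ∎

## 5. Proofs of the theorems

*Proof of Theorem 2.* Let $w$ solve (8) and put $z=\mathbf Pw$. By Proposition 7, equation (2) says exactly that $u=z$.

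The field $\eta=w-z$ satisfies $\partial_j\eta^i=\partial_i\eta^j$. Therefore $B(u,\eta)=\nabla(u\cdot\eta)$, with $u\cdot\eta\in W^{1,p}$, and so $\mathbf PB(u,\eta)=0$. Applying $\mathbf P$ to (8) gives
$$
Dz=\mathbf PB(u,z),\qquad z_0=u_0.
$$
By Lemma 5, $z$ is the only solution of this linear equation. Hence $u=z$ if and only if $Du=\mathbf PB(u,u)$. Since $B(u,u)=u\cdot\nabla u+\frac12\nabla|u|^2$, this is (4). ∎

*Proof of Theorem 1.* By Proposition 7(a) and Theorem 2, it suffices to solve (4) uniquely and to check the norm bound and (3).

**Existence.** Let $M=\|u_0\|_{1,p}$ and
$$
Q(u,v)_t=\int_t^0S_{s-t}\mathbf P(u_s\cdot\nabla v_s)\,ds.
$$
For $-1\le T<0$, Morrey's inequality and (5) give
$$
\|Q(u,v)\|_T\le\kappa\|u\|_T\|v\|_T \tag{13}
$$
with $\kappa=C|T|^{1-1/\alpha}$, where $C=C(d,p,\psi)$ does not depend on $\nu$. Choose $T$ so that $8\kappa M\le1$. The map $u\mapsto S_{|t|}u_0+Q(u,u)$ sends the ball $\|u\|_T\le2M$ into itself, because $M+4\kappa M^2\le2M$. Its Lipschitz constant on that ball is at most $4\kappa M\le\frac12$. Its fixed point is divergence free, solves (4), and satisfies the stated bound.

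**Uniqueness.** Let $u,v\in\mathcal W_T$ solve (4) with the same $u_0$, on any interval $[T,0]$. Then $h=u-v$ satisfies
$$
Dh=\mathbf P(u\cdot\nabla h+h\cdot\nabla v),\qquad h_0=0.
$$
Lemma 5 gives $h=0$.

**The weak equation.** Take $h=u$ and $f=\mathbf P(u\cdot\nabla u)$ in (6), pair with $\phi$, and integrate in time:
$$
\langle u_t^\varepsilon,\phi\rangle=\langle u_0^\varepsilon,\phi\rangle+\int_t^0\big[\langle u_s^\varepsilon,\mathcal L^*\phi\rangle+\langle f_s^\varepsilon,\phi\rangle\big]\,ds.
$$
By Taylor's formula and Minkowski's inequality, $\mathcal L^*\phi\in L^{p/(p-1)}$. Letting $\varepsilon\to0$ and using $\mathbf P\phi=\phi$ gives (3). ∎

## 6. Global solutions

*Proof of Corollary 3.* Solutions of (4) on adjacent intervals can be concatenated, by the semigroup property. Theorem 2 and the uniqueness argument hold on every finite interval. So it suffices to continue the solution of (4) to all $t\le0$.

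**(i)** Sections 2–5 apply unchanged to periodic functions, with norms taken over a period cell. Indeed, $X^\varepsilon_{t,s}$ commutes with lattice translations, and so induces a volume-preserving map of the torus.

For $f$ of mean zero and $\tau\le1$, Lemma 4 and Poincaré's inequality give
$$
\|S_\tau f\|_{1,p}\le C(\nu\tau)^{-1/\alpha}\|f\|_p.
$$
Also, $u\cdot\nabla v$ has mean zero whenever $\operatorname{div}u=0$. Work in the closed subspace of $\mathcal W_{-1}$ consisting of divergence-free fields of mean zero. There, both (13) and $\|S_1u_0\|_{1,p}\le\kappa M$ hold with $\kappa=C\nu^{-1/\alpha}$.

Suppose $8\kappa(1+M)\le1$, which is the stated condition on $\nu$. The contraction argument above gives a solution on $[-1,0]$ of norm at most $2M$, and
$$
\|u_{-1}\|_{1,p}\le\kappa M+4\kappa M^2\le M/2.
$$
Repeating this on $[-2,-1]$, $[-3,-2]$, and so on proves (i).

**(ii)** In the plane, $\operatorname{curl}\big(\nabla^\top\Phi\,f(\Phi)\big)=(\operatorname{curl}f)(\Phi)\det\nabla\Phi$ for smooth $\Phi$ and $f$. So the left side of (12) has curl $\mathbb E[(\operatorname{curl}u_0^\varepsilon)(X^\varepsilon_{t,0})]$. By volume preservation, the $L^p$ norm of this function is at most $\|\operatorname{curl}u_0\|_p$.

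Let $\varepsilon\to0$ and use $\operatorname{curl}u_t=\operatorname{curl}w_t$. The Calderón–Zygmund inequality for divergence-free fields gives
$$
\|\nabla u_t\|_p\le C\|\operatorname{curl}u_t\|_p\le C\|\operatorname{curl}u_0\|_p=:N.
$$
Then (4) and Morrey's inequality give
$$
\|u_t\|_p\le\|u_0\|_p+CN\int_t^0(\|u_s\|_p+N)\,ds.
$$
By Gronwall's inequality, $\|u_t\|_{1,p}$ stays bounded on bounded time intervals. The existence time in Theorem 1 is bounded below in terms of this norm, so the solution is global. ∎
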